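\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtcolorbox{wbox}{colback=white}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{alg}{Algorithm}
\newtheorem{example}{Example}

\newcommand{\spread}{\mathrm{spread}}

\title{Fair Core Imputations for the Assignment Game:\\
A Short Proof via Progressive Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\bf core} of an assignment game usually contains many ways of dividing the profit, and some of them treat individuals very unequally. Vazirani studied three ways of choosing among them, the {\bf leximin}, {\bf leximax} and {\bf min-spread} core imputations, and gave combinatorial, strongly polynomial algorithms that find each in $O(mn^3)$ time.

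We give a short proof of this theorem, with running time $O(n^3)$. A shortest path computation puts a cap on the joint profit of each pair of agents. We then apply the textbook method of {\bf progressive filling}: raise all shares together, and freeze a pair when it reaches its cap. One inequality shows that the result lies in the core. The same routine yields all three imputations, and degenerate games need no separate treatment.
\end{abstract}

\section{Introduction}
\label{sec.intro}

{\bf Stability and equality} are two different demands on a division of profit. In the assignment game of Shapley and Shubik \cite{SS71}, the stable divisions are the core imputations. Stability says little about any one agent: if the game is a single edge, the core allows either endpoint to take everything. Vazirani \cite{Vaz24} therefore asked for the most equal point of the core, under three interpretations:

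\begin{enumerate}
\item the {\bf leximin} core imputation, which gives priority to raising the low shares, starting with the lowest;
\item the {\bf leximax} core imputation, which gives priority to lowering the high shares, starting with the highest;
\item a {\bf min-spread} core imputation, which fits the shares into as short an interval as possible.
\end{enumerate}

Only the {\em essential} agents, those covered by every maximum weight matching, are counted. The main result of \cite{Vaz24} is the following theorem with running time $O(mn^3)$.

\begin{theorem}
\label{thm.main}
Every assignment game with $n$ agents and $m \geq 1$ edges has a unique leximin core imputation and a unique leximax core imputation. These two, and a min-spread core imputation, can be found by combinatorial, strongly polynomial algorithms in $O(n^3)$ time.
\end{theorem}

Our proof uses three classical facts: the core is non-empty, a maximum weight bipartite matching can be found in cubic time, and so can all-pairs shortest paths. It uses no result of \cite{Vaz24}.

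\subsection{Why does Progressive Filling Work for the Core?}
\label{sec.why}

Leximin optimization is easy when every constraint is an {\em upper} bound on a sum of shares. One raises all shares at the same speed, and freezes the shares in a constraint once it becomes tight. The core does not have this form, since it also has lower bounds and a fixed total. An algorithm that stays inside the core must take from some agents whenever it gives to others, and must keep track of who moves with whom.

We {\bf approach the core from below} instead. We derive upper bounds from all the constraints by shortest paths, and then fill while ignoring the lower bounds. When filling stops, every agent belongs to a tight pair. This alone forces all the lower bounds to hold, by the triangle inequality (Lemma \ref{lem.feasible}). So the output is the leximin point of a set containing the core, and it lies in the core.

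The argument works for any system of lower and upper bounds on single agents and on pairs from opposite sides. Negating the shares gives another such system, which handles leximax. Imposing a minimum share also gives one, which handles min-spread.

\section{Related Works}
\label{sec.related}

{\bf Comparison with the primal-dual algorithm:}
The algorithm of \cite{Vaz24} first sorts vertices and edges into three types each, and characterizes the components formed by the edges that are always tight. It then moves these components among four sets, growing trees of them and breaking the trees up under three different rules. Its analysis uses strict complementarity and an induction over subgames. None of this is needed here, and our shares never decrease or become unfrozen. The bound $O(mn^3)$ in \cite{Vaz24} comes from the initial classification, which we avoid. We do keep two ideas from that paper: a common rising level, and the plan of finding the best minimum share first when minimizing the spread.

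Gangam, Garg, Shahkar and Vazirani \cite{GGSV24} treat other games. They also describe a general method for finding the leximin optimal solution of a linear program. It applies to our problem, but it solves a sequence of LPs and so is not combinatorial.

{\bf Comparison with known bounds on the core:}
The description of the core by difference constraints is classical, see Quint \cite{Qui91}. N\'u\~nez and Rafels \cite{NR02} found the attainable upper and lower core bounds for pairs from opposite sides. The work closest to our Lemma \ref{lem.feasible} is that of N\'u\~nez and Solymosi \cite{NS17}. They show that the upper bounds given by marginal contributions of coalitions reduce to those of single agents and such pairs, and they compute these efficiently. They deduce that maximizing the shares one at a time in a prescribed order, subject to these bounds, gives an extreme point of the core. Thus the principle that upper bounds on pairs can lead into the core is theirs. We need it for shares that rise together, and for polytopes other than the core, and we prove it directly.

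{\bf Other related results:}
Progressive filling and its analysis by bottlenecks come from flow control, see Bertsekas and Gallager \cite[Section 6.5.2]{BG92}. Lemmas \ref{lem.bottleneck} and \ref{lem.optimal} are that standard argument, included for completeness. Leximin and leximax selections from the core of a general game were studied in \cite{AI01, AKV03}, and \cite{LM16} gives a procedure for the latter on a class that includes games with a large core. The proof of Lemma \ref{lem.feasible} resembles Isbell's proof that extremal functions on a metric space are Lipschitz \cite{Isb64}. The truncation in Lemma \ref{lem.clip} is a familiar operation on L-convex sets \cite{Mur03}. Our contribution is to combine these ideas into a short proof of Theorem \ref{thm.main}.

\section{Definitions and Preliminary Facts}
\label{sec.prelim}

An {\bf assignment game} is given by a bipartite graph $G = (U,V,E)$ with positive rational edge weights $w_{ij}$. Let $N = U \cup V$ be the set of agents, $n = |N|$ and $m = |E| \geq 1$. For $S \subseteq N$, let $c(S)$ be the largest weight of a matching within $S$, and let $W = c(N)$.

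\begin{definition}
A vector $p \in \mathbb{R}^N$ is a {\bf core imputation} if $p(N) = W$ and $p(S) \geq c(S)$ for all $S \subseteq N$, where $p(S) = \sum_{q \in S} p_q$. In particular $p \geq 0$. We call $p_q$ the {\bf share} of $q$. Agent $q$ is {\bf essential} if every maximum weight matching covers $q$, i.e., if $c(N \setminus \{q\}) < W$.
\end{definition}

\begin{definition}
List the shares of the essential agents. A core imputation is {\bf leximin} if its list, in increasing order, is lexicographically largest. It is {\bf leximax} if its list, in decreasing order, is lexicographically smallest.\footnote{The formal definition of leximax in \cite{Vaz24} says ``largest''. The introduction and the algorithm there make it clear that ``smallest'' is meant.} It is {\bf min-spread} if it minimizes $\spread(p)$, the largest entry of the list minus the smallest.
\end{definition}

We use the following classical results.

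\begin{theorem}[Shapley and Shubik \cite{SS71}]
\label{thm.SS}
Every assignment game has a core imputation.
\end{theorem}

\begin{theorem}[see {\cite[Chapters 8 and 17]{Sch03}}]
\label{thm.classical}
On graphs with $n$ vertices, the Hungarian method finds a maximum weight bipartite matching, and the Floyd--Warshall method finds all distances in a digraph without negative cycles. Both are combinatorial and strongly polynomial, and take $O(n^3)$ time.
\end{theorem}

\subsection{The Core as a Pair Polytope}

To handle single agents and pairs in one notation, we add a {\bf dummy} $0$ to both sides. A {\bf pair} is an element $(i,j)$ of $(U \cup \{0\}) \times (V \cup \{0\})$. The word ``agent'' will always mean a member of $N$.

\begin{definition}
A {\bf pair polytope} is a non-empty set of the form
\[ P(a,b) = \{\, p \in \mathbb{R}^{N \cup \{0\}} \;:\; a_{ij} \leq p_i + p_j \leq b_{ij} \ \text{ for all pairs } (i,j) \,\}, \]
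where the bounds are rational and $a_{00} = b_{00} = 0$. Since $p_0 = 0$ throughout this set, we also regard its points as vectors in $\mathbb{R}^N$.
\end{definition}

\begin{lemma}
\label{lem.core}
Let $M$ be any maximum weight matching. The core is the pair polytope $P(a,b)$ with
\[
a_{ij} = \begin{cases} w_{ij} & \text{if } (i,j) \in E, \\ 0 & \text{otherwise,} \end{cases}
\qquad
b_{ij} = \begin{cases} w_{ij} & \text{if } (i,j) \in M, \\ 0 & \text{if one of $i,j$ is $0$ and $M$ does not cover the other,} \\ W & \text{otherwise.} \end{cases}
\]
In particular, agents that are not essential get zero in every core imputation.
\end{lemma}

\begin{proof}
A core imputation $p$ satisfies the lower bounds and the bounds $p_i + p_j \leq W$. Moreover,
\[ W = p(N) \geq \sum_{(i,j) \in M} (p_i + p_j) \geq \sum_{(i,j) \in M} w_{ij} = W, \]
and equality here gives the remaining upper bounds. Conversely, let $p \in P(a,b)$. Then $p \geq 0$, and both inequalities above are equalities, so $p(N) = W$. Summing the lower bounds over a best matching within $S$ gives $p(S) \geq c(S)$. The set is non-empty by Theorem \ref{thm.SS}. For the last claim, choose an $M$ that misses the given agent.
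\end{proof}

\begin{remark}
\label{rem.order}
Write $y \succ p$ if the shares of {\em all} agents under $y$, in increasing order, form a lexicographically larger list than those under $p$. The comparison is decided by the smallest number whose multiplicities in the two lists differ: the list with fewer copies of it is larger. Hence agents on which $y$ and $p$ agree can be ignored. By Lemma \ref{lem.core}, we may therefore list all agents, essential or not, when finding the leximin or leximax core imputation.
\end{remark}

\section{Algorithm for Leximin Core Imputation}
\label{sec.leximin}

Fix a pair polytope $P = P(a,b)$. Form a digraph on $N \cup \{0\}$ that has, for each pair $(i,j)$,
\[ \text{an arc } j \to i \text{ of length } b_{ij} \qquad \text{and} \qquad \text{an arc } i \to j \text{ of length } -a_{ij}. \]
It is strongly connected, because each agent is joined to $0$ in both directions. The {\bf cap} $\kappa_{ij}$ of the pair $(i,j)$ is the distance from $j$ to $i$.

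\begin{lemma}
\label{lem.caps}
The digraph has no negative cycle, so the caps are well defined and $\kappa_{00} = 0$. Furthermore:
\begin{enumerate}
\item $p_i + p_j \leq \kappa_{ij} \leq b_{ij}$ for every $p \in P$ and every pair $(i,j)$.
\item $\kappa_{i'j'} \leq \kappa_{ij'} - a_{ij} + \kappa_{i'j}$ for all pairs $(i,j)$ and $(i',j')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p \in P$, and set $x_i = p_i$ on $U \cup \{0\}$ and $x_j = -p_j$ on $V \cup \{0\}$. The constraints of $P$ say that each arc $s \to t$ has length at least $x_t - x_s$. By summing, the same holds for each walk from $s$ to $t$. So no cycle is negative, and $\kappa_{ij} \geq p_i + p_j$. The arc $j \to i$ shows that $\kappa_{ij} \leq b_{ij}$. For the second part, go from $j'$ to $i$ by a shortest path, take the arc $i \to j$, and go on to $i'$ by a shortest path.
\end{proof}

Algorithm \ref{alg.fill} computes the caps and from then on uses nothing else. To get the leximin core imputation, run it on the polytope of Lemma \ref{lem.core}.

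\begin{wbox}
\begin{alg}
\label{alg.fill}
{\bf (Progressive Filling for a Pair Polytope)}
\begin{enumerate}
\item {\bf Initialization:} Compute the caps. Set $y_0 \leftarrow 0$, and set $y_q \leftarrow \min_{(i,j)} \kappa_{ij}$ for every agent $q$. The dummy is {\em frozen} and all agents are {\em active}.
\item {\bf While} some agent is active {\bf do}:
\begin{enumerate}
\item Let $k_{ij}$ be the number of active members of the pair $(i,j)$. Choose a pair with $k_{ij} \geq 1$ that minimizes
\[ \epsilon = (\kappa_{ij} - y_i - y_j)/k_{ij}. \]
\item Add $\epsilon$ to the share of every active agent.
\item Freeze the members of the chosen pair.
\end{enumerate}
\item {\bf Output} $y$.
\end{enumerate}
\end{alg}
\end{wbox}

\begin{example}
\label{ex.four}
Let the edges $(u_1,v_1)$, $(u_2,v_2)$ and $(u_1,v_2)$ have weights $70$, $100$ and $110$. The first two form $M$, and the caps are
\[
\begin{array}{c|ccc}
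 & 0 & v_1 & v_2 \\ \hline
0 & 0 & 60 & 100 \\
u_1 & 70 & 70 & 170 \\
u_2 & 60 & 60 & 100
\end{array}
\]
The shares start at $0$. The pair $(u_2,v_1)$ reaches its cap at level $30$, then $(u_1,v_1)$ does at level $40$, and then $(u_2,v_2)$ does at level $70$. The output for $(u_1,u_2,v_1,v_2)$ is $(40,30,30,70)$. The constraint $y_{u_1} + y_{v_2} \geq 110$ is violated until the last step, and holds at the end.
\end{example}

\section{Proof of Correctness of Algorithm \ref{alg.fill}}
\label{sec.proof}

Each iteration freezes at least one active agent, so there are at most $n$ iterations. Let $y$ be the output. Call a pair {\bf tight} if $y_i + y_j = \kappa_{ij}$. A {\bf bottleneck} for agent $q$ is a tight pair containing $q$ whose other member $r$ satisfies $r = 0$ or $y_r \leq y_q$.

\begin{lemma}
\label{lem.bottleneck}
We have $y_i + y_j \leq \kappa_{ij}$ for all pairs, and every agent has a bottleneck.
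\end{lemma}

\begin{proof}
The initial share of the agents is at most every cap, including $\kappa_{00} = 0$, so no cap is exceeded at the start. By the choice of $\epsilon$, this remains true and $\epsilon \geq 0$ in each iteration. Hence the active agents always have a common share, which is at least the share of any frozen agent. The chosen pair reaches its cap in Step 2(b), and its shares never change again. It is therefore a bottleneck for each agent that it newly freezes.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem.feasible}
The output $y$ lies in $P$.
\end{lemma}

\begin{proof}
Fix a pair $(i,j)$. The upper bound holds since $y_i + y_j \leq \kappa_{ij} \leq b_{ij}$. Every agent is in a tight pair, and the dummy is in the tight pair $(0,0)$. So there are tight pairs $(i,j')$ and $(i',j)$. By Lemmas \ref{lem.bottleneck} and \ref{lem.caps},
\[ y_{i'} + y_{j'} \;\leq\; \kappa_{i'j'} \;\leq\; \kappa_{ij'} - a_{ij} + \kappa_{i'j} \;=\; (y_i + y_{j'}) - a_{ij} + (y_{i'} + y_j). \]
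Cancelling $y_{i'} + y_{j'}$ leaves $a_{ij} \leq y_i + y_j$.
\end{proof}

\begin{lemma}
\label{lem.optimal}
We have $y \succ p$ for every $p \in P$ other than $y$.
\end{lemma}

\begin{proof}
Let $D$ be the set of agents on which $y$ and $p$ differ, and let $t$ be the smallest of the numbers $y_q$ and $p_q$ for $q \in D$. Suppose that $y_q = t$ for some $q \in D$, so that $p_q > y_q$. Let $r$ be the other member of a bottleneck for $q$. This pair is tight, so Lemma \ref{lem.caps} gives $p_q + p_r \leq y_q + y_r$, and hence $p_r < y_r$. Thus $r \neq 0$, $r \in D$ and $p_r < y_r \leq y_q = t$, contradicting the choice of $t$.

So on $D$, all shares of $y$ exceed $t$, while some share of $p$ equals $t$. By Remark \ref{rem.order}, $y \succ p$.
\end{proof}

\begin{theorem}
\label{thm.leximin}
Every pair polytope has a unique leximin point, and Algorithm \ref{alg.fill} finds it in strongly polynomial time $O(n^3)$. In particular, the leximin core imputation is unique and can be found in this time.
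\end{theorem}

\begin{proof}
Correctness and uniqueness follow from Lemmas \ref{lem.feasible} and \ref{lem.optimal}. The caps take $O(n^3)$ time by Theorem \ref{thm.classical}, and each of the at most $n$ iterations takes $O(n^2)$ time.

To bound the size of the numbers, let $K$ be a common denominator of the bounds $a, b$. Each cap is a sum of at most $n$ arc lengths. After an iteration, the newly raised share equals either half a cap, or a cap minus an earlier frozen share. By induction, every share is a multiple of $1/(2K)$ of absolute value at most $n \max |\kappa_{ij}|$, and so has polynomial size.

For the core, find $M$ by Theorem \ref{thm.classical}, and apply Lemma \ref{lem.core} and Remark \ref{rem.order}.
\end{proof}

\section{Algorithm for Leximax Core Imputation}
\label{sec.leximax}

\begin{theorem}
\label{thm.leximax}
Every pair polytope has a unique leximax point, and it can be found in strongly polynomial time $O(n^3)$. In particular, this holds for the core.
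\end{theorem}

\begin{proof}
The decreasing list of shares of $p$ is the negative of the increasing list of shares of $-p$. So $p$ is leximax in $P(a,b)$ if and only if $-p$ is leximin in $-P(a,b) = P(-b,-a)$. Run Algorithm \ref{alg.fill} on the latter pair polytope and negate the output.
\end{proof}

\section{Algorithm for Min-Spread Core Imputation}
\label{sec.spread}

The algorithm calls Algorithm \ref{alg.fill} twice.

{\bf Phase 1:} Find the leximin core imputation $y$. Let $\alpha$ be its smallest positive share.

{\bf Phase 2:} Let $P_\alpha$ be the set of core imputations that give at least $\alpha$ to every agent $q$ with $y_q > 0$. Output the leximax point of $P_\alpha$.

The set $P_\alpha$ contains $y$, and it arises from the core by raising some lower bounds $a_{i0}$ and $a_{0j}$ to $\alpha$. So it is a pair polytope, and Theorem \ref{thm.leximax} applies to it.

We first check that Phase 1 identifies the essential agents. This fact also appears in \cite{Vaz24}; here is a direct proof.

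\begin{lemma}
\label{lem.essential}
Agent $q$ is essential if and only if $y_q > 0$.
\end{lemma}

\begin{proof}
Non-essential agents get zero by Lemma \ref{lem.core}. Let $q$ be essential, and attach a new agent $q'$ to $q$ by an edge of weight $W - c(N \setminus \{q\}) > 0$. A matching that uses this edge weighs at most $W$. So the enlarged game still has worth $W$, and $q'$ is not essential in it. Take a core imputation of the enlarged game. It gives zero to $q'$, and hence a positive share to $q$. Its restriction to $N$ is a core imputation of the original game.

The average of these imputations, over all essential $q$, is a core imputation in which every essential agent has a positive share. Since $y$ maximizes the smallest such share, the same is true of $y$.
\end{proof}

Thus $\alpha$ is the largest value that the smallest essential share can take in the core. The next lemma shows that insisting on this value costs nothing in spread.

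\begin{lemma}
\label{lem.clip}
Let $p$ be a core imputation whose smallest essential share is $\alpha - \delta$, where $\delta \geq 0$. Then there is a $p' \in P_\alpha$ with $p'_q \leq p_q + \delta$ for every agent $q$.
\end{lemma}

\begin{proof}
Move each share from $p$ towards $y$, but by at most $\delta$. That is, let
\[ z = y - p, \qquad \phi(t) = \max\{-\delta, \min\{t, \delta\}\}, \qquad p'_q = p_q + \phi(z_q) \quad \text{for } q \in N \cup \{0\}. \]
Then $p'_q \leq p_q + \delta$. For essential $q$ we also have $p'_q \geq \min\{y_q,\, p_q + \delta\} \geq \alpha$.

The function $\phi$ is odd, non-decreasing and $1$-Lipschitz. So for each pair $(i,j)$, the number $\phi(z_i) + \phi(z_j) = \phi(z_i) - \phi(-z_j)$ lies between $0$ and $z_i + z_j$. Hence $p'_i + p'_j$ lies between $p_i + p_j$ and $y_i + y_j$, both of which are in $[a_{ij}, b_{ij}]$. By Lemma \ref{lem.core}, $p'$ is in the core.
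\end{proof}

\begin{theorem}
\label{thm.spread}
The two phases find a min-spread core imputation in strongly polynomial time $O(n^3)$.
\end{theorem}

\begin{proof}
Let $p^*$ be the output, let $p$ be any core imputation, and take $\delta$ and $p'$ as in Lemma \ref{lem.clip}. Shares are non-negative and non-essential agents get zero, so the largest share of a core imputation belongs to an essential agent. Since $p^*$ minimizes the largest share over $P_\alpha$,
\[ \spread(p^*) \;\leq\; \max_q p^*_q - \alpha \;\leq\; \max_q p'_q - \alpha \;\leq\; \max_q p_q - (\alpha - \delta) \;=\; \spread(p). \]
The running time follows from Theorems \ref{thm.leximin} and \ref{thm.leximax}.
\end{proof}

Theorems \ref{thm.leximin}, \ref{thm.leximax} and \ref{thm.spread} together prove Theorem \ref{thm.main}.

\section{Discussion}
\label{sec.discussion}

The proof bears on both questions raised at the end of \cite{Vaz24}. The first asks where the leximin and leximax imputations lie in the core. The proof of Lemma \ref{lem.optimal} uses only that every agent has a bottleneck under $y$. Together with Lemma \ref{lem.bottleneck}, this shows that {\bf a core imputation is leximin if and only if every agent has a bottleneck under it}. Negating the shares gives the corresponding test for leximax. The second question asks whether the algorithm can be made faster by speeding up the classification of vertices and edges. We have seen that the classification can be dropped, and that $O(n^3)$ time suffices.

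We end with a question. Our algorithm computes a cap for every pair, even when the graph is sparse. Given a maximum weight matching and one core imputation, can the leximin core imputation be found in time nearly linear in $m + n$?

\end{document}
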